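\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]
{\par\addvspace{0.3cm}\noindent{\rm #1. }}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.25cm}}

\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\iv}{^{-1}}
\newcommand{\iy}{\infty}
\newcommand{\ovl}{\overline}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pv}{\operatorname{p.v.}}
\renewcommand{\kappa}{\varkappa}

\begin{document}

\title{A short proof of the $A_p$-criterion for a class of
Toeplitz + Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basor and Ehrhardt characterized the Fredholmness of
$M(\phi)=T(\phi)+H(\phi)$ on $H^p(\T)$, $\phi\in L^\iy(\T)$, by a
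factorization of $\phi$ and the $A_p$-condition for an associated weight on
$[-1,1]$. We give a short proof of their theorem, including the formulas for
the defect numbers, which assumes none of their earlier factorization
theory. It rests on a single identity linking $M(\phi)$ to the singular
integral operator on $[-1,1]$. This identity reduces to
$\cos n\theta-i\sin n\theta=e^{-in\theta}$.
\end{abstract}

\section{Introduction}

The subject of this note is the Toeplitz plus Hankel operator
\begin{equation}
M(\phi)=T(\phi)+H(\phi):\ f\mapsto P(\phi f)+P(\phi\,Jf)
\end{equation}
on the Hardy space $H^p$ of the unit circle $\T$. Throughout,
$\phi\in L^\iy$, $1<p<\iy$ and $1/p+1/q=1$, and function spaces are taken
over $\T$ unless we say otherwise. The flip $J$ and the Riesz projection $P$
are the bounded operators on $L^p$ given by
$$
(Jf)(t)=t\iv f(t\iv),\qquad
P:\sum_{n\in\Z}f_nt^n\mapsto\sum_{n\ge0}f_nt^n .
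$$
We write $\ovl{H^p}$ for the space of all $f\in L^p$ with $f_n=0$ for $n>0$,
so that $\ker P=t\iv\ovl{H^p}$, and $GL^\iy$ for the group of invertible
elements of $L^\iy$. A function on $\T$ is even if $f(t\iv)=f(t)$ and odd if
$f(t\iv)=-f(t)$.

Two notions enter the criterion. Following \cite{BE1}, a {\em weak
asymmetric factorization in $L^p$} with {\em index} $\kappa\in\Z$ is a
representation
\begin{equation}\label{f.fact}
\phi(t)=\phi_-(t)t^\kappa\phi_0(t)
\end{equation}
in which $\phi_0$ is even and
\begin{itemize}
\item[(i)] $(1+t\iv)\phi_-\in\ovl{H^p}$, \ $(1-t\iv)\phi_-\iv\in\ovl{H^q}$,
\item[(ii)] $|1-t|\phi_0\in L^q$, \ $|1+t|\phi_0\iv\in L^p$.
\end{itemize}
Next, by a {\em weight} we mean a function $\sigma$ on $[-1,1]$, positive
almost everywhere, with $\sigma\in L^p[-1,1]$ and $\sigma\iv\in L^q[-1,1]$.
It satisfies the {\em $A_p$-condition} if
$$
\sup_I\frac1{|I|}\left(\int_I\sigma^p\,dx\right)^{1/p}
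\left(\int_I\sigma^{-q}\,dx\right)^{1/q}<\iy,
$$
where $I$ runs through the intervals contained in $[-1,1]$.

We are going to prove the following result of Basor and Ehrhardt
\cite[Thm.~1.3]{BE2}.

\begin{theorem}\label{t.main}
Let $\phi\in L^\iy$. Then $M(\phi)$ is Fredholm on $H^p$ if and only if
\begin{itemize}
\item[(a)] $\phi\in GL^\iy$,
\item[(b)] $\phi$ has a weak asymmetric factorization (\ref{f.fact}) in
$L^p$, and
\item[(c)] the $A_p$-condition holds for
\begin{equation}\label{f.sigma}
\sigma(\cos\theta)=|\phi_0\iv(e^{i\theta})|\,
\frac{(1+\cos\theta)^{1/(2q)}}{(1-\cos\theta)^{1/(2p)}} .
\end{equation}
\end{itemize}
In that case
\begin{equation}\label{f.defect}
\dim\ker M(\phi)=\max\{0,-\kappa\},\qquad
\dim\ker M^*(\phi)=\max\{0,\kappa\}.
\end{equation}
\end{theorem}

We will see along the way that $\sigma$ is always a weight, that $\kappa$ is
unique, and that $\phi_0$ is unique up to a constant factor.

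The original proof extends over two papers. In \cite{BE1}, Fredholmness is
shown to be equivalent to (a), (b) and the boundedness of a densely defined
formal inverse $f\mapsto\phi_0\iv(I+J)P(\phi_-\iv f)$. This parallels
Simonenko's theorem on Toeplitz operators \cite{Si}. In \cite{BE2}, the
boundedness problem is transferred by duality to two further operators on
weighted spaces over $\T$. A computation with kernels then identifies one of
them with the singular integral operator $S$ on $[-1,1]$, to which the
Hunt-Muckenhoupt-Wheeden theorem applies. Later work, surveyed in \cite{DS},
deals with more general operators $T(a)+H(b)$. We know of no other published
proof of Theorem \ref{t.main}.

Our proof dispenses with the formal inverse, the duality transfer and the
kernel computation. They are replaced by the identity (\ref{f.key}). Read in
one direction, it bounds $S$ in terms of $M(\phi)\iv$; read in the other, it
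solves the equation $M(\phi)f=h$. The factors of $\phi$ come from counting
indices, so no Coburn-type lemma is needed either. Besides textbook facts,
we use only the Hunt-Muckenhoupt-Wheeden theorem, as does \cite{BE2}.

Several ingredients are not new. The operator $\Phi(\phi)$, Lemma
\ref{l.inv} and the symmetry argument of Lemma \ref{l.pair}, with its use for
constructing the factors and proving uniqueness and injectivity, come from
\cite{BE1}. We include complete proofs of them. The substitution
$x=\cos\theta$ is used in \cite{BE2}, and the idea of reading a weighted
inequality as a statement about two complementary subspaces goes back to
Helson and Szeg\H{o} \cite{HS}. Our contribution is Proposition \ref{p.key}
and the shortened route to it.

\section{Proof of Theorem \ref{t.main}}

We begin with the results that we quote. The product of a function in
$\ovl{H^p}$ and a function in $\ovl{H^q}$ lies in $\ovl{H^1}$, and a nonzero
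function in $\ovl{H^1}$ is nonzero almost everywhere \cite{Du}. For
$f\in L^1[-1,1]$ the singular integral
$$
(Sf)(x)=\frac1{\pi i}\,\pv\!\int_{-1}^1\frac{f(y)}{y-x}\,dy
$$
exists almost everywhere. By Kolmogorov's weak type inequality, $f_j\to f$
in $L^1[-1,1]$ implies $Sf_j\to Sf$ in measure. For a weight $\sigma$, let
$L^p_\sigma$ be the space with norm
$\|f\|_\sigma=\|\sigma f\|_{L^p[-1,1]}$. By H\"older's inequality it is
continuously embedded in $L^1[-1,1]$. The following is the
Hunt-Muckenhoupt-Wheeden theorem \cite{HMW} for an interval; see
\cite[Thm.~4.15]{BK}.

\begin{theorem}\label{t.HMW}
Let $\sigma$ be a weight. Then $S$ is bounded on $L^p_\sigma$ if and only if
$\sigma$ satisfies the $A_p$-condition.
\end{theorem}

Put $L^p_{\pm J}=\{g\in L^p:Jg=\pm g\}$, so that
$L^p=L^p_J\oplus L^p_{-J}$, and define
$$
\Phi(\phi):L^p_J\to H^p,\qquad g\mapsto P(\phi g).
$$
Since $JP=(I-P)J$, the map $I+J:H^p\to L^p_J$ is an isomorphism with inverse
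$P$. As $M(\phi)=\Phi(\phi)(I+J)$, we may use $\Phi(\phi)$ in place of
$M(\phi)$ in all questions of Fredholmness and defect numbers.

Multiplication by $t\iv$ maps $\ker P$ into itself. Therefore
\begin{equation}\label{f.shift}
\Phi(t^{-n}\phi)=T(t^{-n})\Phi(\phi),\qquad n\ge0,
\end{equation}
where $T(t^{-n}):f\mapsto P(t^{-n}f)$ maps $H^p$ onto itself and has an
$n$-dimensional kernel. Consequently, if one of the operators
$\Phi(t^n\phi)$, $n\in\Z$, is Fredholm, then all of them are, and
\begin{equation}\label{f.index}
\ind\Phi(t^n\phi)=\ind\Phi(\phi)-n .
\end{equation}

\begin{lemma}\label{l.inv}
If $M(\phi)$ is Fredholm, then $\phi\in GL^\iy$.
\end{lemma}
\begin{proof}
Write $I=RM(\phi)+K$ with $R$ bounded and $K$ compact, and let $f$ be a
trigonometric polynomial. For large $n$ we have $t^nf\in H^p$ and
$$
t^nf=RP(t^n\phi f)+RP(t^{-n}\phi\,Jf)+K(t^nf).
$$
The last two terms tend to zero in norm, because $Pt^{-n}\to0$ strongly and
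$t^nf\to0$ weakly. Hence $\|f\|_p\le\|RP\|\,\|\phi f\|_p$. By density this
holds for all $f\in L^p$, which proves the assertion.
\end{proof}

\begin{lemma}\label{l.pair}
Let $u\in L^p_J$, $v\in L^q_{-J}$ and $uv\in\ovl{H^1}$. Then
$uv=\gamma(1-t^{-2})$ for some $\gamma\in\C$. In particular, $uv=0$ if
$uv\in t\iv\ovl{H^1}$.
\end{lemma}
\begin{proof}
Since $u(t\iv)=tu(t)$ and $v(t\iv)=-tv(t)$, the function $tuv$ is odd. Its
Fourier coefficients vanish for $n\ge2$, so it is a multiple of $t-t\iv$.
\end{proof}

Given $\phi\in GL^\iy$ and a weak asymmetric factorization (\ref{f.fact}),
we put
\begin{equation}\label{f.uv}
u=(1+t\iv)\phi_0\iv,\qquad v=(1-t\iv)\phi_0 .
\end{equation}
The conditions on the factors then read
\begin{equation}\label{f.cond}
\begin{gathered}
u\in L^p_J,\qquad v\in L^q_{-J},\qquad uv=1-t^{-2},\\
t^{-\kappa}\phi u\in\ovl{H^p},\qquad t^{\kappa}\phi\iv v\in\ovl{H^q}.
\end{gathered}
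\end{equation}
Conversely, every pair $u,v$ satisfying (\ref{f.cond}) arises in this way:
take $\phi_0=(1+t\iv)/u$, which is even, and
$\phi_-=t^{-\kappa}\phi/\phi_0$.

\begin{proposition}\label{p.fact}
Let $\phi\in GL^\iy$.
\begin{itemize}
\item[(a)] If $\Phi(\phi)$ is Fredholm with index $-\kappa$, then $\phi$ has
a weak asymmetric factorization with index $\kappa$.
\item[(b)] If $\phi$ has a weak asymmetric factorization, then $\kappa$ is
unique and $\phi_0$ is unique up to a constant factor. If $\kappa=0$, then
$\Phi(\phi)$ is injective.
\end{itemize}
\end{proposition}
\begin{proof}
(a): Replacing $\phi$ by $t^{-\kappa}\phi$, we may assume that $\kappa=0$.
By (\ref{f.index}), $\Phi(t\iv\phi)$ has index $1$. Its kernel thus contains
some $u\ne0$, which means that $u\in L^p_J$ and $\phi u\in\ovl{H^p}$.

Likewise $\Phi(t\phi)$ has index $-1$, so a nonzero functional on $H^p$
annihilates its image. Composing it with $P$, we get a functional
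$f\mapsto\int_0^{2\pi}bf\,d\theta$ on $L^p$, with $0\ne b\in L^q$, which
vanishes on $\ker P$ and on $t\phi L^p_J$. The first property says that
$b\in\ovl{H^q}$. The second, tested on $t^n+t^{-n-1}\in L^p_J$, says that
the Fourier coefficients of $v=\phi b$ satisfy $v_{-n-1}=-v_n$. Thus
$v\in L^q_{-J}$.

Now $uv=(\phi u)b$ lies in $\ovl{H^1}$, and it is nonzero because both
factors are nonzero almost everywhere. By Lemma \ref{l.pair} we can rescale
$u$ so that $uv=1-t^{-2}$. This gives (\ref{f.cond}).

(b): Let $(u,v,\kappa)$ and $(u',v',\kappa')$ satisfy (\ref{f.cond}), with
$\kappa\le\kappa'$. Then $0\ne uv'\in t^{\kappa-\kappa'}\ovl{H^1}$. Lemma
\ref{l.pair} gives $\kappa=\kappa'$ and $uv'=\gamma uv$, that is,
$v'=\gamma v$. Finally, if $\kappa=0$ and $g\in\ker\Phi(\phi)$, then
$gv=(\phi g)(\phi\iv v)\in t\iv\ovl{H^1}$. By the same lemma $gv=0$, whence
$g=0$.
\end{proof}

We now pass to the interval. For $x=\cos\theta$, $0<\theta<\pi$, we have
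$|1\pm e^{i\theta}|^2=2(1\pm x)$ and $d\theta=(1-x^2)^{-1/2}|dx|$. Hence
(\ref{f.sigma}) and (\ref{f.uv}) give
\begin{equation}\label{f.meas}
|u|^p\,d\theta=2^{p/2}\sigma^p\,|dx|,\qquad
|v|^q\,d\theta=2^{q/2}\sigma^{-q}\,|dx| .
\end{equation}
In particular, $\sigma$ is a weight. For $f\in L^p_\sigma$ define
$$
(U_+f)(e^{i\theta})=u(e^{i\theta})f(\cos\theta),\qquad
(U_-f)(e^{i\theta})=\operatorname{sign}(\theta)\,u(e^{i\theta})f(\cos\theta),
$$
where $|\theta|<\pi$. A function $g\in L^p$ belongs to $L^p_J$ exactly when
$g/u$ is even, and to $L^p_{-J}$ exactly when $g/u$ is odd. Since $|u|$ is
even, (\ref{f.meas}) shows that
\begin{equation}\label{f.iso}
U_\pm:L^p_\sigma\to L^p_{\pm J}\ \mbox{ is bijective and }\
\|U_\pm f\|_p=\sqrt2\,\pi^{-1/p}\|f\|_\sigma .
\end{equation}

\begin{proposition}\label{p.key}
Let $\phi\in GL^\iy$ have a weak asymmetric factorization with index zero.
Then $\Phi(\phi)$ is invertible if and only if $S$ is bounded on
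$L^p_\sigma$.
\end{proposition}
\begin{proof}
Define $s_n(\cos\theta)=\sin n\theta$ for $0<\theta<\pi$ and $n\ge1$. The
span $D$ of these functions consists of the polynomials multiplied by
$\sqrt{1-x^2}$. It is dense in $L^p_\sigma$, since the polynomials are dense
in $L^p$ of the finite measure $(1-x^2)^{p/2}\sigma^p\,dx$.

We recall the classical formula $(Ss_n)(\cos\theta)=i\cos n\theta$. Indeed,
the conjugate function of $\sin n\theta$ is $-\cos n\theta$, and
$\cot\frac{\theta-\varphi}2-\cot\frac{\theta+\varphi}2
=\frac{2\sin\varphi}{\cos\varphi-\cos\theta}$, so that
\begin{align*}
-\cos n\theta
&=\frac1{2\pi}\,\pv\!\int_{-\pi}^{\pi}
\sin n\varphi\,\cot\frac{\theta-\varphi}2\,d\varphi\\
&=\frac1{\pi}\,\pv\!\int_0^\pi
\frac{\sin n\varphi\,\sin\varphi}{\cos\varphi-\cos\theta}\,d\varphi
\;=\;i(Ss_n)(\cos\theta).
\end{align*}
It follows that
$$
U_-s_n+U_+Ss_n=(\sin n\theta+i\cos n\theta)\,u=it^{-n}u .
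$$
Because $\phi u\in\ovl{H^p}$, we have $P(t^{-n}\phi u)=0$. Therefore
\begin{equation}\label{f.key}
\Phi(\phi)U_+Sf=-P(\phi\,U_-f)\qquad\mbox{for all }f\in D .
\end{equation}

Suppose that $\Phi(\phi)$ is invertible. Then (\ref{f.key}) and
(\ref{f.iso}) yield
\begin{equation}\label{f.est}
\|Sf\|_\sigma\le\|\Phi(\phi)\iv\|\,\|P\|\,\|\phi\|_\iy\,\|f\|_\sigma
\end{equation}
for $f\in D$. Given any $f\in L^p_\sigma$, choose $f_j\in D$ with
$f_j\to f$ in $L^p_\sigma$. Then $Sf_j\to Sf$ in measure, and Fatou's lemma
extends (\ref{f.est}) to $f$.

Conversely, suppose that $S$ is bounded. Then (\ref{f.key}) holds for all
$f\in L^p_\sigma$ by continuity. Given $h\in H^p$, use (\ref{f.iso}) to
write $\phi\iv h=U_+f+U_-g$ with $f,g\in L^p_\sigma$. We obtain
\begin{equation}\label{f.solve}
h=P(\phi\,U_+f)+P(\phi\,U_-g)=\Phi(\phi)U_+(f-Sg).
\end{equation}
Thus $\Phi(\phi)$ is surjective. It is injective by Proposition
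\ref{p.fact}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $M(\phi)$ be Fredholm with index $-\kappa$. Lemma \ref{l.inv} and
Proposition \ref{p.fact}(a) give (a) and (b). The function
$\psi=t^{-\kappa}\phi=\phi_-\phi_0$ has a factorization with index zero and
the same weight $\sigma$. The operator $\Phi(\psi)$ has index zero by
(\ref{f.index}) and is injective by Proposition \ref{p.fact}(b), so it is
invertible. Proposition \ref{p.key} and Theorem \ref{t.HMW} now give (c).

Conversely, assume (a)--(c) and again put $\psi=t^{-\kappa}\phi$. By Theorem
\ref{t.HMW} and Proposition \ref{p.key}, $\Phi(\psi)$ is invertible. Hence
$\Phi(\phi)$ is Fredholm with index $-\kappa$, by (\ref{f.index}). We finish
by applying (\ref{f.shift}). If $\kappa\le0$, then
$\Phi(\phi)=T(t^\kappa)\Phi(\psi)$ is surjective. If $\kappa\ge0$, then
$T(t^{-\kappa})\Phi(\phi)=\Phi(\psi)$ shows that $\Phi(\phi)$ is injective.
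This proves (\ref{f.defect}).
\end{proof}

\section{Application to the inverse of $M(\phi)$}

The argument above also compares the norms of $M(\phi)\iv$ and $S$. Here
$\|S\|_\sigma$ denotes the norm of $S$ on $L^p_\sigma$, and $\|P\|$ that of
$P$ on $L^p$.

\begin{proposition}
If $M(\phi)$ is invertible on $H^p$, then
$$
M(\phi)\iv h=\tfrac12\,P\Big(I+J-U_+SU_-\iv(I-J)\Big)(\phi\iv h),
\qquad h\in H^p,
$$
and
$$
\frac{\|S\|_\sigma}{2\|P\|\,\|\phi\|_\iy}\le\|M(\phi)\iv\|\le
\|P\|\,\|\phi\iv\|_\iy\,(1+\|S\|_\sigma).
$$
\end{proposition}
\begin{proof}
By Theorem \ref{t.main}, $\phi$ has a factorization with index zero. The
formula follows from (\ref{f.solve}) and $M(\phi)\iv=P\Phi(\phi)\iv$. It
gives the upper estimate by (\ref{f.iso}), since $J$ is an isometry. The
lower estimate follows from (\ref{f.est}) and
$\Phi(\phi)\iv=(I+J)M(\phi)\iv$.
\end{proof}

\end{document}
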